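\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Existence and optimal defect of mutual Fekete sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hultgren conjectured that a collection of Hermitian ample line bundles admits a common asymptotically Fekete sequence exactly when their equilibrium measures agree, and he proved this for sufficiently regular toric data. We prove the conjecture. More generally, we treat countably many big line bundles with arbitrary weighted non-pluripolar compact sets, and our configurations are the initial segments of a single sequence of points. For finitely many ample line bundles in dimension $n\geq 2$ we also determine how close the logarithms of the Vandermonde determinants of degree $k$ can simultaneously come to their maxima. The gap is $o(k^{n+1})$ for continuous metrics, $O(k^n\log k)$ for H\"older metrics and $O(k^n)$ for $C^{1,1}$ metrics. All three bounds are optimal.
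\end{abstract}

\section{Introduction}
\subsection{Fekete Configurations}
Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, with $\int_X\omega^n=1$ and distance function $d$. A \emph{triple} $(L,K,\phi)$ consists of a big line bundle $L$, a non-pluripolar compact set $K\subset X$ and the weight $\phi$ of a continuous metric on $L$. When $K=X$ we speak of the \emph{pair} $(L,\phi)$. For a section $s$ of $kL$ we write $|s|^2_\phi=|s|^2e^{-k\phi}$, and we normalize $dd^c$ so that $dd^c\phi\in c_1(L)$.

A basis $s_1,\ldots,s_N$ of $H^0(X,kL)$, where $N\sim\Vol(L)k^n/n!$, gives the Vandermonde determinant
$$|D(x_1,\ldots,x_N)|^2_\phi=|\det(s_l(x_i))|^2e^{-k\sum_i\phi(x_i)}.$$
We define the \emph{defect} of a configuration $P$ by
$$\Delta(P)=\log\max_{K^N}|D|^2_\phi-\log|D(P)|^2_\phi .$$
It does not depend on the basis. If $P$ has more than $N$ entries, only the first $N$ are used. The same convention applies to the empirical measure $\delta^N(P)=\frac1N\sum_{i\leq N}\delta_{x_i}$.

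Configurations in $K^N$ of defect zero are called \emph{Fekete}, and a sequence $P_k\in K^N$ is \emph{asymptotically Fekete} if $\Delta(P_k)=o(kN)$. Building on \cite{BB}, Berman, Boucksom and Witt Nystr\"om \cite{BBWN} proved that such a sequence satisfies
\begin{equation}\label{eq:equi}
\delta^N(P_k)\to\mu_{(L,K,\phi)}
\end{equation}
weakly. The \emph{equilibrium measure} $\mu_{(L,K,\phi)}$ is the normalized non-pluripolar Monge--Amp\`ere measure of the regularized upper envelope of the plurisubharmonic (psh) weights that are at most $\phi$ on $K$. It is a probability measure on $K$ which does not charge pluripolar sets. When $K=X$ we denote the envelope by $\cP(\phi)$.

\subsection{Mutual Asymptotic Fekete Configurations}
Consider pairs $(L_1,\phi_1),\ldots,(L_m,\phi_m)$ with each $L_j$ ample. Following Hultgren \cite{H}, we balance the dimensions by putting
$$c_j=\Vol(L_j)^{1/n},\quad k_j=\lfloor k/c_j\rfloor,\quad N_j=\dim H^0(X,k_jL_j),\quad N=\max_jN_j,$$
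so that $N_j=k^n/n!+O(k^{n-1})$. Positive real multiples of the pairs, which \cite{H} also allows, disappear in this normalization. Let $D_j$ and $\Delta_j$ be the determinant and the defect of $(L_j,\phi_j)$ in degree $k_j$. A sequence $P_k\in X^N$ is a \emph{mutual asymptotic Fekete sequence} if $\Delta_j(P_k)=o(kN)$ for every $j$. By \eqref{eq:equi}, this forces the equilibrium measures to agree.

\begin{conjecture}[Hultgren, Conjecture~1 in \cite{H}]\label{con}
A mutual asymptotic Fekete sequence exists if and only if $\mu_{(L_1,\phi_1)}=\cdots=\mu_{(L_m,\phi_m)}$.
\end{conjecture}

The main theorem of \cite{H} establishes this when all the data are toric and the Monge--Amp\`ere measure of $\cP(\sum\phi_j)$ has bounded density. Recently, Aoi and Nakamura \cite[Theorem~1.1]{AN} derived a large deviation principle for coupled K\"ahler--Einstein metrics under the hypothesis that Conjecture~\ref{con} is true. Our first theorem proves the conjecture in a stronger form.

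\begin{theorem}\label{thm:main}
Let $(L_j,K_j,\phi_j)$ be a finite or countable family of triples. The following conditions are equivalent:
\begin{itemize}
\item The measure $\mu_{(L_j,K_j,\phi_j)}$ does not depend on $j$.
\item There is a sequence of points $x_1,x_2,\ldots$ in $\bigcap_jK_j$ such that, for every $j$, its initial segments of length $\dim H^0(X,kL_j)$, $k\geq1$, are asymptotically Fekete for $(L_j,K_j,\phi_j)$.
\end{itemize}
In particular, Conjecture~\ref{con} is true.
\end{theorem}

For one unweighted compact set in $\mathbb C^n$, nested configurations of this kind are provided by Leja sequences (see \cite{BBCL}). The theorem fails for uncountable families (Remark~\ref{rem:count}).

\subsection{The Optimal Defect}
Return to $m$ ample pairs with a common equilibrium measure, and put
$$\cD_k=\min_{P\in X^N}\max_j\Delta_j(P).$$
\begin{question}
How fast can $\cD_k$ grow?
\end{question}
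The answer depends on the regularity of the metrics. We assume $n\geq2$, since on a curve all ample classes are proportional. No positivity is required of the curvature of the $\phi_j$.

\begin{theorem}\label{thm:rate}
Let $n\geq2$ and let $(L_1,\phi_1),\ldots,(L_m,\phi_m)$ be ample pairs with the same equilibrium measure. Then
$$\cD_k=\begin{cases}
o(k^{n+1})&\text{if the $\phi_j$ are continuous,}\\
O(k^n\log k)&\text{if the $\phi_j$ are H\"older continuous,}\\
O(k^n)&\text{if the $\phi_j$ are of class $C^{1,1}$.}
\end{cases}$$
\end{theorem}

Thus for smooth metrics one configuration maximizes all the determinants up to a bounded factor per point. None of the three bounds can be improved.

\begin{theorem}\label{thm:sharp}
In every dimension $n\geq2$ there are examples of ample pairs with a common equilibrium measure, of each of the following kinds:
\begin{enumerate}
\item[(a)] Given positive numbers $\epsilon_k\to0$, two pairs with continuous metrics and $\limsup\cD_k/(\epsilon_kk^{n+1})>0$.
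\item[(b)] Given $0<\beta<1$, two pairs with $C^{1,\beta}$ metrics and $\limsup\cD_k/(k^n\log k)>0$.
\item[(c)] Finitely many pairs with smooth positively curved metrics and $\liminf\cD_k/k^n>0$.
\end{enumerate}
\end{theorem}

In (c) the number of pairs depends on $n$. We do not know whether two suffice.

\subsection{Products of Vandermonde Determinants}
Hultgren proposed to construct mutual sequences by maximizing $\prod_j(|D_j|^2_{\phi_j})^{c_j}$, that is, by minimizing $\sum_jc_j\Delta_j$. Defects are non-negative, so these maximizers obey the bounds of Theorem~\ref{thm:rate}.

We can also describe the maximizers when the equilibrium measures differ. Let $E_j$ be the Monge--Amp\`ere energy on $L_j$, a primitive of the normalized Monge--Amp\`ere operator $\MA$. By \cite[Theorem~1]{H2} there are psh weights $\psi_j$ of finite energy on $L_j$ such that $\mu_*=\MA(\psi_j)$ is independent of $j$ and $\sum\psi_j\leq\sum\phi_j$, with equality $\mu_*$-almost everywhere.

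\begin{theorem}\label{thm:prod}
For arbitrary ample pairs $(L_1,\phi_1),\ldots,(L_m,\phi_m)$,
$$\lim_{k\to\infty}\frac1{kN}\min_{X^N}\sum_jc_j\Delta_j=\sum_j\big(E_j(\psi_j)-E_j(\cP(\phi_j))\big).$$
If $P_k$ attains the minimum up to $o(kN)$, then $\delta^N(P_k)\to\mu_*$.
\end{theorem}

Theorem~3 of \cite{H} gives this equidistribution assuming both a regularity condition and the existence of a mutual sequence for the pairs $(L_j,\psi_j)$.

\subsection{Organisation of the paper}
Section~\ref{sec:exist} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:prod}. The main observation is that, for suitable measures, replacing a psh function by its maximum over small balls changes its integral very little, uniformly in the function. This estimate tensorizes, and it shows that random configurations are nearly as good as any others with the same distribution.

Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate}. We replace the equilibrium measure by $N$ small pieces and find, for each $j$, a good configuration with one point in each piece. A holomorphic disc through these $m$ configurations then contains one that is good for all $j$. The selection of points rests on Gurvits's inequality for mixed discriminants \cite{G}. His bounds were used in a related way by Nikolov and Singh \cite{NS}, to maximize determinants under partition constraints. Section~\ref{sec:sharp} constructs the examples.

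We will use the following form of the Chern--Levine--Nirenberg inequality. If $\theta$ is a K\"ahler form and $a,b,v$ are $\theta$-psh with $a,b$ bounded, then
\begin{equation}\label{eq:CLN}
\Big|\int v\,(\MA(a)-\MA(b))\Big|\leq2n\|a-b\|_\infty,
\end{equation}
where $\MA(a)=(\theta+dd^ca)^n/\int\theta^n$. For bounded $v$, integrate by parts and write $dd^cv=(\theta+dd^cv)-\theta$. The general case follows by truncation.

\section{Existence of mutual sequences}\label{sec:exist}
Theorems~\ref{thm:main} and~\ref{thm:prod} will follow from the next proposition. Here $D_{j,k}$ and $N_{j,k}$ are the determinant and the dimension of $H^0(X,kL_j)$.

\begin{proposition}\label{prop:common}
Let $\mu$ be a probability measure which does not charge pluripolar sets. Let $(L_j,\phi_j)$ be at most countably many pairs, and let $A_{j,k}\in X^{N_{j,k}}$ have empirical measures converging to $\mu$ as $k\to\infty$, for each $j$. Then there is a sequence $x=(x_1,x_2,\ldots)$ in $\supp\mu$ such that $\delta^N(x)\to\mu$ and, for each $j$,
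$$\log|D_{j,k}(x)|^2_{\phi_j}\geq\log|D_{j,k}(A_{j,k})|^2_{\phi_j}-o(kN_{j,k}).$$
\end{proposition}

\subsection{Tame measures}
Let $\mathcal S$ be the $L^1$-compact set of $\omega$-psh functions with maximum $0$. For $0<r\leq\infty$ put $v^r(x)=\max\{v(y):d(x,y)\leq r\}$. Since $\mathcal S$ is bounded in $L^1$, there is $C(r)\geq1$ with $v^r\geq-C(r)$ for all $v\in\mathcal S$. For a probability measure $\nu$ put
$$\eta(\nu,r)=\sup_{v\in\mathcal S}\int(v^r-v)\,d\nu,\qquad\kappa(\nu)=\eta(\nu,\infty).$$
We call $\nu$ \emph{tame} if $\kappa(\nu)<\infty$ and $\eta(\nu,r)\to0$ as $r\to0$. This is a form of continuity of the super-potential of $\nu$ in the sense of Dinh and Sibony \cite{DS}.

\begin{lemma}\label{lem:tame}
If a probability measure $\mu$ does not charge pluripolar sets, then for every $\epsilon>0$ there is a tame probability measure $\sigma\leq(1+\epsilon)\mu$.
\end{lemma}
\begin{proof}
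By \cite[Theorem~A]{GZ}, $\mu=\MA(\varphi)$ for an $\omega$-psh function $\varphi$ of full mass. Take smooth $\omega$-psh functions $\varphi_l\downarrow\varphi$ \cite{BK}. Egorov's theorem gives a Borel set $F$ with $\mu(F)\geq1/(1+\epsilon)$ and positive numbers $\epsilon_l\to0$ with $\varphi>\varphi_l-\epsilon_l$ on $F$. Put $\sigma=1_F\mu/\mu(F)$.

The function $\chi_l=\max(\varphi,\varphi_l-\epsilon_l)$ is within $\epsilon_l$ of $\varphi_l$. Plurifine locality of $\MA$ \cite{GZ} gives $1_F\mu\leq\MA(\chi_l)$. Hence, by \eqref{eq:CLN}, any $\omega$-psh functions $v\leq w$ satisfy
\begin{equation}\label{eq:tame}
\int_F(w-v)\,d\mu\leq\int(w-v)\MA(\varphi_l)+4n\epsilon_l .
\end{equation}
The measure $\MA(\varphi_l)$ is smooth, so taking $w=0$ gives $\kappa(\sigma)<\infty$.

By compactness it remains to show that $\int(v_p^{r_p}-v_p)\,d\sigma\to0$ whenever $v_p\to v$ in $\mathcal S$ and $r_p\to0$. The functions $w_p=(\sup_{q\geq p}v_q)^*$ decrease to $v$. For fixed $q$, upper semicontinuity gives $\limsup_pv_p^{r_p}\leq w_q$ pointwise. Thus $\limsup\int v_p^{r_p}d\sigma\leq\int v\,d\sigma$ by Fatou's lemma. On the other hand $\int(v-v_p)\,d\sigma\leq\int(w_p-v_p)\,d\sigma$, which tends to $0$ by \eqref{eq:tame}, letting first $p$ and then $l$ tend to infinity.
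\end{proof}

Call $U:X^N\to[-\infty,\infty)$ \emph{admissible} if it is upper semicontinuous, not identically $-\infty$, and in each separate variable either $\omega$-psh or identically $-\infty$.

\begin{lemma}\label{lem:tensor}
Let $U$ be admissible, let $\nu_1,\ldots,\nu_N$ be tame, and let $r_i\in[r,\infty]$ with $r>0$. Put $U^*(b)=\max\{U(a):d(a_i,b_i)\leq r_i\text{ for all }i\}$. Then $U^*\geq\max U-NC(r)$ and
$$\int U^*\,d\nu_1\cdots d\nu_N\leq\int U\,d\nu_1\cdots d\nu_N+\sum_i\eta(\nu_i,r_i).$$
\end{lemma}
\begin{proof}
Maximizing $U$ over compact sets in some variables gives an upper semicontinuous function which is $\omega$-psh or $-\infty$ in each remaining variable. Let $U_i$ be obtained by maximizing over the balls in the first $i$ variables. If all variables except $b_i$ are fixed and $v=U_{i-1}$, then $U_i=v^{r_i}$. So passing from $U_{i-1}$ to $U_i$ increases the integral by at most $\eta(\nu_i,r_i)$. Likewise, enlarging the balls to $X$ one at a time increases the maximum by at most $C(r)$ at each step.
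\end{proof}

\subsection{Random configurations}
\begin{lemma}\label{lem:mean}
Let $\mu$ be as in Lemma~\ref{lem:tame}. Let $A_\alpha\in X^{N_\alpha}$, $\alpha\in\mathbb N$, satisfy $N_\alpha\to\infty$ and $\delta^{N_\alpha}(A_\alpha)\to\mu$. There are tame measures $\nu_1,\nu_2,\ldots$ on $\supp\mu$ with $\kappa(\nu_i)=O(\log(i+1))$ and $\frac1N\sum_{i\leq N}\nu_i\to\mu$, such that all symmetric admissible functions $U_\alpha$ on $X^{N_\alpha}$ satisfy
$$\int U_\alpha\,d\nu_1\cdots d\nu_{N_\alpha}\geq U_\alpha(A_\alpha)-o(N_\alpha).$$
\end{lemma}
\begin{proof}
For $p\geq1$ choose a tame measure $\sigma_p\leq(1+\frac1{p+1})\mu$ and a radius $r_p$ such that $\eta(\sigma_q,r_p)\leq1/p$ for all $q\leq p$. Choose a finite partition $\mathcal Q_p$ of $X$ into Borel sets of diameter at most $r_p$ with $\mu$-null boundaries. Then choose integers $1=n_1<n_2<\cdots$ so that for $p\geq2$:
\begin{enumerate}
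\item[(i)] $\kappa(\sigma_p)\leq\log n_p$ and $n_{p-1}\max_{q\leq p}\kappa(\sigma_q)\leq n_p/p$.
\item[(ii)] If $N_\alpha\geq n_p$, each $Q\in\mathcal Q_p$ contains at least $(1-\frac1{2p^2})N_\alpha\mu(Q)$ entries of $A_\alpha$.
\item[(iii)] Suppose $N\geq n_p$, and at most $(1-\frac1p)N+2$ points are drawn independently from laws bounded by $(1+\frac1p)\mu$. Then with probability at least $1-1/(pC(r_p))$, each $Q\in\mathcal Q_p$ contains at most $(1-\frac1{2p^2})N\mu(Q)$ of them.
\end{enumerate}
Condition (iii) holds for large $n_p$ by Chebyshev's inequality. For $n_p\leq i<n_{p+1}$, call $i$ \emph{free} if $p$ divides $i$. Put $\nu_i=\sigma_1$ if $i$ is free and $\nu_i=\sigma_p$ otherwise. The free indices have density zero, so only the last assertion needs proof.

Let $n_p\leq N=N_\alpha<n_{p+1}$ with $p\geq2$, and let $J$ be the set of non-free indices in $[n_{p-1},N]$. Form $U_\alpha^*$ with radius $r_p$ for $i\in J$ and radius $\infty$ otherwise. Let $b$ have law $\nu_1\otimes\cdots\otimes\nu_N$. Condition (iii) applies to the points $b_i$, $i\in J$. On the event described there, (ii) lets us match them with distinct entries of $A_\alpha$ in the same cells. By symmetry we then have $U_\alpha^*(b)\geq U_\alpha(A_\alpha)$. Off that event, $U_\alpha^*(b)\geq U_\alpha(A_\alpha)-NC(r_p)$. Hence the mean of $U_\alpha^*$ is at least $U_\alpha(A_\alpha)-N/p$. By Lemma~\ref{lem:tensor} and (i), it exceeds the mean of $U_\alpha$ by at most
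$$\frac Np+\frac Np+\Big(\frac N{p-1}+2\Big)\kappa(\sigma_1)=o(N).\qedhere$$
\end{proof}

To handle all degrees with one sequence, we exclude a small set of bad choices each time a point is drawn.

\begin{lemma}\label{lem:nested}
Let $\nu_i$ be tame with $\kappa_i:=\kappa(\nu_i)=O(\log(i+1))$. Let $U_\alpha$ be admissible on $X^{N_\alpha}$, where $\sum_\alpha N_\alpha^{-2/3}<\infty$. There are points $x_i\in\supp\nu_i$ such that $\frac1N\sum_{i\leq N}(\delta_{x_i}-\nu_i)\to0$ weakly and
$$U_\alpha(x_1,\ldots,x_{N_\alpha})\geq\int U_\alpha\,d\nu_1\cdots d\nu_{N_\alpha}-o(N_\alpha).$$
\end{lemma}
\begin{proof}
Let $U_{\alpha,i}(x_1,\ldots,x_i)$ be the integral of $U_\alpha$ in the remaining variables. The number $U_{\alpha,0}$ is finite by Lemma~\ref{lem:tensor}. Suppose $x_1,\ldots,x_{i-1}$ have been chosen so that $U_{\alpha,i-1}$ is finite whenever $N_\alpha\geq i$. For such $\alpha$ the function $v=U_{\alpha,i}(x_1,\ldots,x_{i-1},\cdot)$ is $\omega$-psh. Put $Z_{\alpha,i}=\max v-v\geq0$ and $z_{\alpha,i}=\int Z_{\alpha,i}\,d\nu_i\leq\kappa_i$. Then
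\begin{equation}\label{eq:incr}
U_{\alpha,i-1}-U_{\alpha,i}=Z_{\alpha,i}(x_i)-z_{\alpha,i}.
\end{equation}
Let $G_i\subset\supp\nu_i$ be the set where $Z_{\alpha,i}\leq BN_\alpha^{3/4}$ for all $\alpha$ with $N_\alpha\geq i$. By Markov's inequality its complement has $\nu_i$-measure at most
$$\epsilon_i=B^{-1}\kappa_i\,i^{-1/12}\sum_\alpha N_\alpha^{-2/3}.$$
Fix $B$ so that every $\epsilon_i\leq1/2$, and draw $x_i$ from $\nu_i$ conditioned on $G_i$. Then $U_{\alpha,i}$ is finite and the construction continues. Since $\epsilon_i\to0$, the weak convergence holds almost surely, by the law of large numbers for bounded martingale differences.

Given the past, $Z_{\alpha,i}(x_i)$ has mean at most $z_{\alpha,i}+2\epsilon_i\kappa_i\leq2\kappa_i$. Let $N=N_\alpha\geq B^8$ and $\lambda=N^{-7/8}$. As $e^t\leq1+t+t^2$ on $[0,1]$,
$$\mathbb E\big(e^{\lambda Z_{\alpha,i}(x_i)}\mid x_1,\ldots,x_{i-1}\big)\leq\exp\Big(\lambda\big(z_{\alpha,i}+2\kappa_i(\epsilon_i+BN^{-1/8})\big)\Big).$$
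Consequently, outside an event of probability at most $\exp(-N^{1/16})$, the sum of \eqref{eq:incr} over $i\leq N$ is at most
$$N^{15/16}+\sum_{i\leq N}2\kappa_i(\epsilon_i+BN^{-1/8})=o(N).$$
The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:common}]
The empirical measures on both sides have the same limit, so the conclusion does not depend on the continuous weights. We may thus take $\phi_j$ smooth, with $dd^c\phi_j\leq C_j\omega$. Then $(C_jk)^{-1}\log|D_{j,k}|^2_{\phi_j}$ is symmetric and admissible. After discarding finitely many $k$ for each $j$, we can enumerate the indices $\alpha=(j,k)$ so that $\delta^{N_\alpha}(A_\alpha)\to\mu$ and $\sum N_\alpha^{-4/(3n)}<\infty$. Take the $\nu_i$ from Lemma~\ref{lem:mean}. If $n\geq2$, Lemma~\ref{lem:nested} applies and we are done.

Let $X$ be a curve of genus $g$. We may assume $dd^c\phi_j=(\deg L_j)\omega$ and $N_\alpha=k\deg L_j+1-g$. Let $G\leq0$ be a symmetric Green function, with $dd^cG(\cdot,y)=\delta_y-\omega$, and put $W_N=\sum_{i<l\leq N}G(x_i,x_l)$. The determinant vanishes on the diagonals, so
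$$\log|D_{j,k}|^2_{\phi_j}=W_{N_\alpha}+R_\alpha,$$
where $R_\alpha$ is the logarithm of the squared norm of a holomorphic section, for a metric of curvature $g\omega$ in each variable. Apply Lemma~\ref{lem:nested} to the functions $W_{q^2}/q^2$, $q\geq2$, together with the functions $R_\alpha/(g+1)$, regarded as functions of $N_\alpha^2$ variables. Writing $\mathbb E$ for integration against $\bigotimes\nu_i$, we get $R_\alpha(x)\geq\mathbb ER_\alpha-o(N_\alpha^2)$. If $M$ is the least square with $M\geq N$, we also get
$$W_N(x)\geq W_M(x)\geq\mathbb EW_M-o(N^2)\geq\mathbb EW_N-o(N^2),$$
because $W_M-W_N$ has $O(N^{3/2})$ terms, each of mean $O(\log N)$. Add the two estimates and use Lemma~\ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that all the equilibrium measures equal $\mu$. Then $\supp\mu\subset\bigcap K_j$. By \eqref{eq:equi} we may apply Proposition~\ref{prop:common} to Fekete configurations $A_{j,k}$, and this gives the required sequence. The converse follows from \eqref{eq:equi}, since $N_{j,\lfloor k/c_j\rfloor}\sim k^n/n!$ for every $j$.
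\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
For a probability measure $\nu$ put
$$I_j(\nu)=\sup_\psi\Big(E_j(\psi)-E_j(\cP(\phi_j))-\int(\psi-\phi_j)\,d\nu\Big),$$
where $\psi$ runs over psh weights of finite energy. When the supremum is finite, it is attained exactly by the solutions of $\MA(\psi)=\nu$ \cite[Section~4]{BBGZ}. Let $I_*$ be the right hand side in the theorem. Testing with the $\psi_j$ shows that $\sum I_j(\nu)\geq I_*$, with equality if and only if $\nu=\mu_*$.

By \cite[Section~5]{Ber}, the defect of $(L_j,\phi_j)$ in degree $k$, divided by $kN_{j,k}$, $\Gamma$-converges to $I_j$. That is, its lower limit along configurations with empirical measures tending to $\nu$ is at least $I_j(\nu)$, and for some such sequence it tends to $I_j(\nu)$. Apply Proposition~\ref{prop:common} to these last sequences, with $\nu=\mu_*$. Since $c_jk_jN_j\sim kN$, the upper limit of the normalized minimum in the theorem is at most $I_*$. If $P_k$ is almost minimizing, every limit point $\nu$ of $\delta^N(P_k)$ therefore has $\sum I_j(\nu)\leq I_*$. Hence $\nu=\mu_*$, and the lower limit is at least $I_*$.
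\end{proof}

\section{Upper bounds for the defect}\label{sec:rate}
The first case of Theorem~\ref{thm:rate} is contained in Theorem~\ref{thm:main}. For the other two, let $\gamma\in(0,1]$ be a common H\"older exponent, or let $\gamma=2$ in the $C^{1,1}$ case. On a coordinate ball of radius $r$, each weight then differs from an affine function by $O(r^\gamma)$. The mean value inequality on balls of radius comparable to $k^{-1/\gamma}$ gives
\begin{equation}\label{eq:BM}
\max_X|s|^2_\phi\leq Ck^{2n/\gamma}\int|s|^2_\phi\,\omega^n,\qquad s\in H^0(X,kL).
\end{equation}
In this section all line bundles are ample, $k$ is large, and $C$ denotes constants independent of $k$.

\subsection{One point in each piece}
Fix one pair $(L,\phi)$ with equilibrium measure $\mu$, and let $N=\dim H^0(X,kL)$. For a basis $s=(s_1,\ldots,s_N)$, let $D_s$ be its determinant and $\rho_s=\sum_l|s_l|^2_\phi$. The next lemma combines two convexity arguments of the kind used in \cite[Section~7]{BBGZ} and \cite{BeBe}. We need them with an error of order $N$.

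\begin{lemma}\label{lem:basis}
Every basis $s$ satisfies
$$\log\max_{X^N}|D_s|^2_\phi\leq N\int\log\rho_s\,d\mu+N\log\big(Ck^{2n/\gamma-n}\big).$$
\end{lemma}
\begin{proof}
Fix a smooth weight $\phi^0$ with K\"ahler curvature form $\theta$, and put $dV=\theta^n/\int\theta^n$, $f=\phi-\phi^0$ and $\psi=\cP(\phi)-\phi^0$. The function $\psi$ is continuous and $\theta$-psh, $\mu=\MA(\psi)$, and $\psi\leq f$ with equality $\mu$-almost everywhere \cite{BB}. Normalize the energy by $E(0)=0$. We recall from \cite{BBGZ} that
\begin{equation}\label{eq:concave}
E(u)\leq E(v)+\int(u-v)\MA(v).
\end{equation}
Also, $E$ is convex along paths $u_t$ for which $u_{\operatorname{Re}\tau}(x)$ is $\theta$-psh in $(x,\tau)$, and affine along bounded geodesics.

Unitary changes of $s$ and common rescalings do not affect the claim. By the singular value decomposition we may thus assume $s_l=e^{\lambda_l/2}e_l$, where $(e_l)$ is orthonormal for $(\phi^0,dV)$ and $\max\lambda_l=0$. By \cite{Z}, $\rho_0=\sum|e_l|^2_{\phi^0}$ satisfies $\rho_0/N=1+O(1/k)$ in $C^2$.

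First consider $u_t=\frac1k\log\big(\frac1N\sum e^{t\lambda_l}|e_l|^2_{\phi^0}\big)$. We have $u_0=O(k^{-2})$ in $C^2$. As $\lambda_l\leq0$, convexity of $E(u_t)$ gives
$$E(u_1)-E(u_0)\geq\frac1k\sum_l\lambda_l\int\frac{|e_l|^2_{\phi^0}}{\rho_0}\MA(u_0)\geq\frac{1+C/k}{kN}\sum_l\lambda_l .$$
By \eqref{eq:concave}, $E(u_1)\leq Y:=E(\psi)+\int(u_1-\psi)\,d\mu$. Moreover $|Y|\leq C$, by \eqref{eq:CLN} and because $-k^{-1}\log N\leq\max u_1\leq C$. Therefore
\begin{equation}\label{eq:lambda}
\sum_l\lambda_l\leq kNY+CN=kNE(\psi)+N\int\log(\rho_s/N)\,d\mu+CN .
\end{equation}

Next let $\psi_t$, $0\leq t\leq1$, be the bounded geodesic from $0$ to $\psi$ \cite[Section~2.2]{Bo2}. Its right derivative at $0$ satisfies $|\dot\psi_0|\leq\|\psi\|_\infty$. Since $tE(\psi)=E(\psi_t)\leq\int\psi_t\,dV$, we have $\int\dot\psi_0\,dV\geq E(\psi)$. Fix $c>0$ with $c\theta+\Ric\theta>0$, where $\Ric\theta\in c_1(X)$, and put
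$$g(t)=-\log\det\Big(\int e_a\overline{e_b}\,e^{-k\phi^0-(k-c)\psi_t}dV\Big)_{a,b}.$$
These integrals define the $L^2$ metric on $H^0(X,K_X+(kL-K_X))$ for a psh family of weights on $kL-K_X$. Hence $g$ is convex, by Berndtsson's theorem on positivity of direct images \cite{Bo1}, which extends to bounded weights by decreasing regularization. As $g(0)=0$,
$$g(1)\geq g'(0^+)=(k-c)\int\dot\psi_0\,\rho_0\,dV\geq kNE(\psi)-CN .$$
Now $kf\geq(k-c)\psi-C$. So the Gram determinant of $s$ for $(\phi,dV)$ has logarithm at most $\sum\lambda_l-kNE(\psi)+CN$. By \eqref{eq:BM} and Hadamard's inequality, $|D_s|^2_\phi$ is at most $(Ck^{2n/\gamma})^N$ times this Gram determinant. Together with \eqref{eq:lambda}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:select}
Let $\mu_1,\ldots,\mu_N$ be probability measures and let $\Lambda\in\mathbb R$. Suppose that every basis $s$ satisfies
$$\log\max_{X^N}|D_s|^2_\phi\leq\sum_i\int\log\rho_s\,d\mu_i+\Lambda.$$
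Then some $A\in\prod_i\supp\mu_i$ has $\Delta(A)\leq\Lambda+N$.
\end{lemma}
\begin{proof}
Fix a basis with $\max|D|^2_\phi=1$, let $B_i$ be its Gram matrix for $(\phi,\mu_i)$, and put $Q(t)=\det\sum t_iB_i$. The matrix $\sum B_i$ is positive definite. Indeed, otherwise a nonzero section would vanish almost everywhere for all $\mu_i$, and a basis containing a large multiple of it would violate the hypothesis.

The coefficient of $t_1\cdots t_N$ in $Q$ is $\int|D|^2_\phi\,d\mu_1\cdots d\mu_N$. Gurvits's inequality \cite[Example~2.3 and Corollary~2.5]{G} says that this coefficient is at least
$$\frac{N!}{N^N}\inf_{t_i>0}\frac{Q(t)}{t_1\cdots t_N}.$$
Given $t$, let $s$ be orthonormal for $(\phi,\sum t_i\mu_i)$. Then $\max|D_s|^2_\phi=1/Q(t)$ and $\sum t_i\int\rho_s\,d\mu_i=N$. The arithmetic-geometric mean inequality and Jensen's inequality give
$$-\sum_i\log t_i\geq\sum_i\log\int\rho_s\,d\mu_i\geq\sum_i\int\log\rho_s\,d\mu_i\geq-\log Q(t)-\Lambda .$$
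Thus $\int|D|^2_\phi\,d\mu_1\cdots d\mu_N\geq e^{-N-\Lambda}$.
\end{proof}

\subsection{Constructing the pieces}
For $C^{1,1}$ weights we simply cut up the equilibrium measure. For H\"older weights the pieces must be much smaller, and we also move mass, in such a way that the relevant integrals hardly decrease.

\begin{lemma}\label{lem:pieces}
Let $n\geq2$, let $\mu$ be a probability measure and let $M\geq2$ be an integer. In each of the following two cases there are probability measures $\mu_1,\ldots,\mu_M$ with the stated properties, where $\ell_i=\diam\supp\mu_i$ and $C$ is independent of $M$.
\begin{enumerate}
\item[(i)] $\sum\mu_i=M\mu$ and $\sum\ell_i^2\leq CM^{1-1/n}$.
\item[(ii)] For a given H\"older function $F$ of exponent $\gamma\leq1$, we have $\sum\ell_i^\gamma\leq C$, and all continuous $\omega$-psh functions $u$ satisfy
$$\sum_i\int(u-F)\,d\mu_i\geq M\int(u-F)\,d\mu-CM^{1-1/n}\log M.$$
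\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a measure $\sigma$ of integer mass $q$ is carried by at most $q/2$ closed balls. Split it into one part for each ball, and from a part of mass $a$ remove $\lfloor a\rfloor$ copies of its normalization. This writes $\sigma$ as a sum of probability measures, each carried by one ball, and a remainder of integer mass at most $q/2$.

We start from $M\mu$ and repeat this operation on the remainder until its mass is below a fixed constant $q_0$. What is left is divided into fewer than $q_0$ probability measures. The successive masses satisfy $\sum q^{1-1/n}\leq CM^{1-1/n}$, since $n\geq2$.

For (i), cover $X$ at each step by at most $q/2$ balls of radius $Cq^{-1/(2n)}$. The step contributes at most $Cq^{1-1/n}$ to $\sum\ell_i^2$.

For (ii), put $r=M^{-1/\gamma}$. We claim that for $q_0\leq q\leq M$ there is a union $S$ of at most $q/2$ closed balls of radius $r$ such that
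\begin{equation}\label{eq:norming}
\max_X(u-F)\leq\max_S(u-F)+Cq^{-1/n}\log M
\end{equation}
for all continuous $\omega$-psh $u$.

Fix an ample line bundle $H$ with a smooth weight $h$ such that $dd^ch\geq\omega$. We use the Ohsawa--Takegoshi theorem in the form underlying Demailly's approximation \cite[Chapters~13--14]{D}. There are constants $c\in\mathbb N$ and $C$ such that, for all $u$, all $p\geq1$ and all $y\in X$, some $s\in H^0(X,(p+c)H)$ satisfies
$$|s(y)|^2_he^{-pu(y)}=1,\qquad\int|s|^2_he^{-pu}\omega^n\leq C .$$
Take $p$ comparable to $q^{1/n}$ with $\dim H^0(X,(p+c)H)\leq q/2$. Let $S$ be the union of the balls of radius $r$ around a Fekete configuration for the weight $\Phi=(p+c)h+pF$ on $(p+c)H$. By the Fekete property, the Lagrange sections of norm one at their own node have norm at most one everywhere. Interpolating $s$, and then using the mean value inequality and $pr^\gamma\leq C$, we get
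$$e^{p(u-F)(y)}=|s(y)|^2e^{-\Phi(y)}\leq\frac{Cq^2}{r^{2n}}\int_S|s|^2e^{-\Phi}\omega^n\leq\frac{Cq^2}{r^{2n}}\max_Se^{p(u-F)}.$$
This proves \eqref{eq:norming}.

Let $\sigma$ have mass $q$. The expression $\int(u-F)\,d(\sigma'-\sigma)$ is affine in $u$. It is also affine and continuous in $\sigma'$ on the compact convex set of positive measures of mass $q$ on $S$. By \eqref{eq:norming} and the minimax theorem \cite{F}, there is one such $\sigma'$ with
$$\int(u-F)\,d\sigma'\geq\int(u-F)\,d\sigma-Cq^{1-1/n}\log M\quad\text{for all }u.$$
Replace the remainder $\sigma$ by $\sigma'$ before each splitting, and sum the errors. All but fewer than $q_0$ of the resulting pieces have $\ell_i\leq2r$, so $\sum\ell_i^\gamma\leq C$.
\end{proof}

\subsection{Merging the configurations}
We return to the $m$ pairs of Theorem~\ref{thm:rate}, with $N=\max N_j$.

\begin{lemma}\label{lem:merge}
Let $A^j=(a^j_1,\ldots,a^j_N)\in X^N$ for $1\leq j\leq m$, and put $\ell_i=\diam\{a^1_i,\ldots,a^m_i\}$. Then
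$$\cD_k\leq C\Big(\sum_j\Delta_j(A^j)+k\sum_i\ell_i^\gamma\Big).$$
\end{lemma}
\begin{proof}
We may assume the right hand side is finite. Fix a small $\ell_0>0$, and first consider an index $i$ with $\ell_i>\ell_0$. As a function of the $i$th entry of $A^j$, the quantity $-\Delta_j$ is either constant or of the form $\log|s|^2_{\phi_j}$ with $s\neq0$. Its maximum therefore exceeds its mean against $\omega^n$ by at most $Ck$. Summing over $j$, we find one point that can replace all the $a^j_i$ while increasing each $\Delta_j(A^j)$ by at most $Cmk$. This is $O(k\ell_i^\gamma)$. Treating these indices in turn, we reduce to the case where all $\ell_i\leq\ell_0$.

Fix distinct $\zeta_1,\ldots,\zeta_m\in\mathbb C$ with $|\zeta_j|\leq1/2$, and a finite atlas trivializing all the $L_j$. If $\ell_0$ is small, Lagrange interpolation in a chart gives maps $x_i(\zeta)$, holomorphic near the closed unit disc, with $x_i(\zeta_j)=a^j_i$ and $d(x_i(\zeta),a^1_i)\leq C\ell_i$. Put $P(\zeta)=(x_i(\zeta))_i$. Replacing each weight near $a^1_i$ by an affine function, we obtain subharmonic functions $h_j$ with
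$$-\Delta_j(P(\zeta))-Ck\sum_i\ell_i^\gamma\leq h_j(\zeta)\leq-\Delta_j(P(\zeta))\leq0 .$$
The Poisson kernel at $\zeta_j$ is at least $1/3$. Hence the mean of $\Delta_j(P(\zeta))$ over the unit circle is at most
$$-3h_j(\zeta_j)\leq3\Delta_j(A^j)+Ck\sum_i\ell_i^\gamma.$$
Sum over $j$ and choose a point of the circle where the sum is at most its mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\mu$ be the common equilibrium measure and $M=\min N_j$, so that $N-M=O(k^{n-1})$. We take $\mu_1,\ldots,\mu_M$ from Lemma~\ref{lem:pieces} and put $\mu_i=\mu$ for $M<i\leq N$. In both cases of that lemma,
\begin{equation}\label{eq:diam}
k\sum_{i\leq N}(\diam\supp\mu_i)^\gamma=O(k^n).
\end{equation}

If $\gamma=2$, use case (i). Then $\sum_{i\leq N_j}\mu_i=N_j\mu$ for each $j$. Lemmas~\ref{lem:basis} and~\ref{lem:select} give $A^j\in\prod_{i\leq N}\supp\mu_i$ with $\Delta_j(A^j)=O(k^n)$. Lemma~\ref{lem:merge} and \eqref{eq:diam} give $\cD_k=O(k^n)$.

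If $\gamma\leq1$, choose smooth weights $\phi^0_j$ and $a>0$ with $\sum dd^c\phi^0_j\leq a\omega$. Use case (ii) with $F=a^{-1}\sum(\phi_j-\phi^0_j)$. For a basis $s$ of $H^0(X,k_jL_j)$, define $u$ by
$$a(u-F)=\frac1{k_j}\log\rho_s+\sum_{l\neq j}(\cP(\phi_l)-\phi_l).$$
Then $u$ is continuous and $\omega$-psh. The last sum is non-positive and vanishes $\mu$-almost everywhere. It follows that
$$\sum_{i\leq N_j}\int\log\rho_s\,d\mu_i\geq N_j\int\log\rho_s\,d\mu-Ck^n\log k .$$
Lemmas~\ref{lem:basis} and~\ref{lem:select} now give $A^j\in\prod_{i\leq N}\supp\mu_i$ with $\Delta_j(A^j)=O(k^n\log k)$, and we conclude as before.
\end{proof}

\section{Lower bounds for the defect}\label{sec:sharp}
In each example below the line bundles have the same volume, so the degrees $k_j$ coincide. We write $k$ for this common degree. This does not affect the assertions of Theorem~\ref{thm:sharp}, since in (a) we may enlarge $\epsilon_k$ so that it is non-increasing and $k\epsilon_k\to\infty$.

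\subsection{Narrow wells}
On $X=(\mathbb P^1)^n$ take $L_1=\mathcal O(1,2,1,\ldots,1)$ and $L_2=\mathcal O(2,1,1,\ldots,1)$, so that $N=(2k+1)(k+1)^{n-1}$. Let $z$ be the first coordinate. For $u\in C^0(\mathbb P^1)$ put $\phi_j=\phi_j^{FS}+ju(z)$, where $\phi_j^{FS}$ is the product Fubini--Study weight. Restriction to the lines in the $z$-direction shows that $\cP(\phi_j)=\phi_j^{FS}+j\tilde u(z)$, where $\tilde u$ is the largest $\omega_{FS}$-psh minorant of $u$. Both equilibrium measures therefore equal $(\omega_{FS}+dd^c\tilde u)\otimes\omega_{FS}^{\otimes(n-1)}$. Writing $\cD_k(u)$ for the resulting quantity, we have
\begin{equation}\label{eq:lip}
|\cD_k(u)-\cD_k(u')|\leq4kN\|u-u'\|_\infty .
\end{equation}
We will lower $u$ in small discs. This attracts all the points for $L_1$, while $L_2$ has room for only about half of them there.

\begin{lemma}\label{lem:wells}
For smooth $u$ there is a constant $C$ with the following property. If $k,t\geq C$ and $r=k^{-1/2}e^{-6t}$, then there is a smooth $b:\mathbb P^1\to[0,1]$, with derivatives of order $l\leq2$ bounded by $Cr^{-l}$, such that
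$$\cD_k(u-tb/k)\geq tN/5-CN.$$
\end{lemma}
\begin{proof}
Give $\mathcal O(j)$ on the first factor the Fubini--Study weight plus $ju$. Schwarz's lemma on discs of radius $k^{-1/2}$ shows that a section $s$ of $\mathcal O(jk)$ vanishing at $w$ satisfies
\begin{equation}\label{eq:schwarz}
|s(z)|\leq C\sqrt k\,d(z,w)\max|s|.
\end{equation}
Let $W$ be a Fekete configuration for $\mathcal O(k)$. Applying \eqref{eq:schwarz} to its Lagrange sections shows that its $k+1$ points are $(C\sqrt k)^{-1}$-separated. The discs of radius $r$ around them are thus disjoint. Let $b$ be a sum of standard bump functions supported in these discs, with $b=1$ on $W$.

Use tensor products of orthonormal bases for the weights $\phi_j$ and the Fubini--Study probability measures. By \eqref{eq:BM} the columns of the Vandermonde matrices have squared norm at most $CN$. Also $|D_j|^2_{\phi_j}$ has mean $N!$. Hence
$$(N/e)^N\leq\max|D_j|^2_{\phi_j}\leq(CN)^N.$$
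Replacing $u$ by $u-tb/k$ multiplies $|D_j|^2_{\phi_j}$ by $\exp(jt\sum b(z_i))$. Below, $\Delta_j$ refers to these new weights. Let $P\in X^N$, and let $T$ be the number of its points lying over the discs.

Take the product of $W$ with a Fekete configuration for $kL_1$ on the remaining factors, which has $N'=N/(k+1)$ points. There $|D_1|^2_{\phi_1}\geq((k+1)!)^{N'}(N'!)^{k+1}\geq(N/e^2)^N$, and $b=1$ at all the points. Therefore
\begin{equation}\label{eq:d1}
\Delta_1(P)\geq t(N-T)-CN .
\end{equation}

For $L_2$, the column at $(z,y)$ has the form $v(z)\otimes v'(y)$ with $v'(y)\in\mathbb C^{(k+1)^{n-1}}$. The distance from $v(z)$ to $\mathbb Cv(w)$ is the largest value of $|s(z)|$ among sections of $L^2$ norm one vanishing at $w$. By \eqref{eq:BM} and \eqref{eq:schwarz} it is at most $Ck\,d(z,w)$. So a column over the disc around $w$ is the orthogonal sum of a vector in $v(w)\otimes\mathbb C^{(k+1)^{n-1}}$ and a vector of norm at most $C\sqrt Ne^{-6t}$.

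Expand the determinant multilinearly into at most $2^N$ terms. A nonzero term contains at most $(k+1)^n\leq3N/5$ vectors of the first kind. Hadamard's inequality gives $|D_2(P)|^2_{\phi_2}\leq(CN)^Ne^{-12t(T-3N/5)}$, and so
\begin{equation}\label{eq:d2}
\Delta_2(P)\geq12t(T-3N/5)-2tN-CN .
\end{equation}
Use \eqref{eq:d1} if $T\leq4N/5$ and \eqref{eq:d2} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a) and (b)]
For (a), put $t(k)=k\epsilon_k$ and use the $C^0$ norm. For (b), put $t(k)=\frac{1-\beta}{48}\log k$ and use the $C^{1,\beta}$ norm. For each fixed smooth $u$, the norm of the perturbation $tb/k$ tends to zero as $k\to\infty$. Indeed, in case (b) it is $O(tk^{(\beta-1)/2}e^{12t})$.

Start with $u_0=0$ and $l_0=1$. Obtain $u_p$ by applying Lemma~\ref{lem:wells} to $u_{p-1}$ in a degree $l_p>l_{p-1}$ so large that
$$\|u_p-u_{p-1}\|\leq2^{-p}/l_{p-1},\qquad\cD_{l_p}(u_p)\geq t(l_p)N/6 .$$
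The limit $u$ has the required regularity, and $\|u-u_p\|_\infty\leq1/l_p$. By \eqref{eq:lip}, $\cD_{l_p}(u)\geq(t(l_p)/6-4)N$ for every $p$.
\end{proof}

\subsection{Abelian varieties}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $X=\mathbb C^n/\mathbb Z[i]^n$. For $n\geq2$ the group $SL_n(\mathbb C)$ is transitive on nonzero vectors, and $SL_n(\mathbb Q(i))$ is dense in it. By compactness there are $g_1,\ldots,g_m\in SL_n(\mathbb Q(i))$ such that every $v$ with $|v|\leq4\sqrt{2n}$ satisfies $\pi|g_jv|^2<e^{-2}$ for some $j$. Choose a positive integer $q$ such that all $qg_j^*g_j$ have entries in $\mathbb Z[i]$. The Appell--Humbert theorem gives ample line bundles $L_j$ with weights $\phi_j=\pi q|g_jz|^2$ on the universal cover, and $N_j=N=(qk)^n$. All the equilibrium measures equal Haar measure.

Suppose a section $s$ of $kL_j$ vanishes at $a$, and $0<\tau=\pi qk|g_j(b-a)|^2\leq1$. Then $|s(a+\zeta(b-a))|^2_{\phi_j}e^{\tau|\zeta|^2}$ is the squared modulus of an entire function vanishing at $0$. Schwarz's lemma on $|\zeta|\leq\tau^{-1/2}$ gives
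\begin{equation}\label{eq:fock}
|s(b)|^2_{\phi_j}\leq e\tau\max|s|^2_{\phi_j}.
\end{equation}

Let $P\in X^N$ have finite defects. Divide $X$ into $\lfloor\sqrt{qk}/2\rfloor^{2n}\leq N/2$ equal cubes, which for large $k$ have side at most $4/\sqrt{qk}$. We can form at least $N/4$ disjoint pairs $(a,b)$ of entries of $P$, each within one cube. For some $j$, at least $N/(4m)$ of these pairs have $\tau<e^{-2}$. For such a pair, $D_j$ is a section in the variable $b$ which vanishes at $a$. By \eqref{eq:fock}, moving $b$ to a maximum point increases $\log|D_j|^2_{\phi_j}$ by at least $1$. Doing this for the pairs in turn shows that $\Delta_j(P)\geq N/(4m)$.
\end{proof}

\begin{remark}\label{rem:count}
Countability is needed in Theorem~\ref{thm:main}. Let $(L,\phi)$ have degree one and constant curvature on an elliptic curve $X$. All its translates have Haar measure as equilibrium measure, and the defect of $P$ for the translate by $a$ is $\Delta(P+a)$. Let $P_k\in X^k$ be any sequence. By Abel's theorem, the lower semicontinuous function $a\mapsto\Delta(P_k+a)$ is infinite on a coset of the $k$-torsion subgroup. So for each $l$ the set $\bigcup_{k\geq l}\{a:\Delta(P_k+a)>k^2\}$ is open and dense. By Baire's theorem there is a translate for which $P_k$ is not asymptotically Fekete.
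\end{remark}

\end{document}
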